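# When can contact interactions hide in parton distributions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a fit of parton distribution functions (PDFs) can absorb heavy new physics has so far been studied case by case with numerical fits. We solve the exact form of this problem for neutral-current deep-inelastic scattering, for arbitrary PDFs and all twenty flavour-diagonal electron–quark vector operators, in massless leading-twist QCD at any fixed order. No operator can be absorbed once its square is kept. At linear order the same holds for generic PDFs if the beams are polarised, and flavour-separating data then make the joint fit unique. With unpolarised beams there are exceptions through next-to-leading order, which we classify. Finally, we derive a PDF-free sum rule and a sharp leading-order bound on absorption at finite precision.

---

Particles too heavy to be produced at a collider can still be found through the distortions they leave in measured spectra. The Standard Model Effective Field Theory (SMEFT) describes these distortions by operators suppressed by a scale $\Lambda$ [1]. Four-fermion operators are among the most sensitive probes, because their effect grows with energy.

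The same spectra are used to determine the PDFs, so a signal may be mistaken for proton structure. Carrazza et al. [2] examined this by fitting PDFs and four right-handed operators to deep-inelastic scattering (DIS) data. At their benchmark points the signal was only partly absorbed. They pointed to the contrast between power growth and logarithmic QCD evolution as the way to separate the two, but could not exclude a flat direction in the strange and charm coefficients. Joint fits have since been extended to Drell–Yan data [3,4] and to fifteen coefficients in a global data set [5]. Closure tests have found signals that the PDFs conceal at the High-Luminosity LHC [6], as well as ways to recover them [7]. Each of these conclusions refers to a particular parametrisation, data set and family of signals.

Here we ask three questions without choosing a parametrisation. Which contact interactions can be absorbed exactly? When does the joint fit have a unique solution? How much can be absorbed at finite precision? The longer proofs are in the Appendix.

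We consider the twenty real coefficients in

$$
\mathcal L=\mathcal L_{\rm SM}+\sum_{q,h,j}\frac{a^q_{hj}}{\Lambda^2}\,(\bar e_h\gamma^\mu e_h)(\bar q_j\gamma_\mu q_j),\tag{1}
$$

with $q=u,d,s,c,b$ and $h,j=L,R$. Those of Ref. [2] are $a_q=a^q_{RR}$. At $w=Q^2$ the helicity amplitudes are proportional to

$$
\mathcal A^q_{hj}(w)=-e_q+z_hz^q_j\,\kappa-\frac{a^q_{hj}\,w}{e^2\Lambda^2},\qquad \kappa=\frac{w}{w+M_Z^2}.\tag{2}
$$

Here $z_h$ and $z_j^q$ are the electron and quark values of $(T_3-e_fs_W^2)/(s_Wc_W)$, and we use $s_W^2=0.23$ for numbers. For an electron of helicity $h$ (upper sign), or a positron of the opposite helicity,

$$
\sigma_h\propto\sum_q\Big[c^q_{h+}\big(Y_+F_2^q-y^2F_L^q\big)\pm c^q_{h-}Y_-\,xF_3^q\Big],\qquad
c^q_{h\pm}=\tfrac12\big[(\mathcal A^q_{hh})^2\pm(\mathcal A^q_{h\bar h})^2\big].\tag{3}
$$

In this expression $\bar h$ is the other chirality, $y=Q^2/(xs)$ and $Y_\pm=1\pm(1-y)^2$. At leading order (LO), $F_2^q=xq^+$ and $F_3^q=q^-$, where $q^\pm=q\pm\bar q$. Unpolarised beams average over $h$. The *linear* theory drops the $a^2$ terms and the *quadratic* theory keeps them.

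We work at leading twist, with five massless flavours, known $\alpha_s$ and Born-level electroweak couplings. Splitting and coefficient functions may be truncated at any order, subject to standard analytic properties listed in the Appendix. Diagrams with the two currents on different quark lines, which start at NNLO, are omitted. The input PDFs $f$ are arbitrary, except that the singlet $\Sigma=\sum q^+$ and the gluon $g$ do not both vanish in the measured range.

By *data* we mean exact values of Eq. (3) for $x>x_0$ and $Q^2$ in some interval, at two beam settings. These can be both charges at one energy, as at HERA, or one charge at two energies. We call $a$ *absorbed* if $(f,a)$ gives the same data as $(f',0)$ for some $f'$.

**Theorem 1.** *Two hypotheses $(f,a)$ and $(f',a')$ give the same data if and only if their input PDFs satisfy, for $x>x_0$, each $h$ and all $w$,*

$$
\sum_qc^q_{h\pm}(w)\,q^\pm=\sum_qc'^q_{h\pm}(w)\,q'^\pm,\tag{4}
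$$

$$
\bar c_{h+}(w)\,(\Sigma,g)=\bar c'_{h+}(w)\,(\Sigma',g'),\tag{5}
$$

*and, from NNLO onwards, $\bar c_{h-}V=\bar c'_{h-}V'$. Here $V=\sum q^-$ and $\bar c$ is the average of $c^q$ over flavours. For unpolarised beams the same holds with the coefficients averaged over $h$.*

The variable $w$ is now independent of the scale of the PDFs, so the problem is algebraic. At $w=0$ we have $c^q_{h+}=e_q^2$ for every $a$. Equation (5) therefore fixes $\Sigma$ and $g$, and Eq. (4) then fixes $u^++c^+$ and $d^++s^++b^+$. The SM terms consequently cancel from the $+$ equation in (4). What remains is a combination of the independent functions $w$, $w\kappa$ and $w^2$. The coefficients of the first two show that the data determine

$$
A_h=\sum_qe_q\big(a^q_{hL}+a^q_{hR}\big)q^+,\qquad B_h=\sum_q\big(z^q_La^q_{hL}+z^q_Ra^q_{hR}\big)q^+ .\tag{6}
$$

By Eq. (5), they also determine the same sums with $q^+$ replaced by 1.

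We call the PDFs *generic* if the four differences $q^+-b^+$ are linearly independent on $x>x_0$. For generic PDFs, $\sum\alpha_qq^+=0$ and $\sum\alpha_q=0$ together force every $\alpha_q$ to vanish.

**Theorem 2.**

*(i) In the quadratic theory no $a\ne0$ is absorbed, for any PDFs, even with unpolarised beams.*

*(ii) With polarised beams and generic PDFs, no $a\neq0$ is absorbed in the linear theory either.*

*(iii) If neutron, charm-tagged and bottom-tagged data are added to (ii), then in either theory the data determine all twenty coefficients, and $g$ and every $q^+$ on $x>x_0$. They also determine every $q^-$ if $|a^q_{hj}|\le(\Lambda/1\,{\rm TeV})^2$.*

For (i), the $w^2$ term of Eq. (5) fixes $\sum(a^q_{hj})^2$, which is zero in the SM. For (ii), absorption makes $A_h$, $B_h$ and their flavour sums vanish. Both brackets in Eq. (6) then vanish for each $q$, and this pair of equations has determinant $e_q(z^q_R-z^q_L)\neq0$.

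For (iii), the $w=0$ terms of the new data give $c^+$, $b^+$ and, by isospin, $d^++c^+$. All $q^+$ are then known, and the argument for (ii) applies to $a-a'$. The $q^-$ are treated in the Appendix. It follows that a global data set which contains these measurements, and probes only $x>x_0$, has no exact degeneracy involving the PDFs.

Some flavour separation is necessary for uniqueness. In the linear theory, multiply $a^d-a^s$ by any $\lambda>1$ and divide $d-s$ and $\bar d-\bar s$ by $\lambda$, keeping the corresponding sums fixed. This preserves positivity and every condition of Theorem 1. Inclusive proton data alone therefore leave an unbounded flat direction at every order in QCD.

For the operators of Ref. [2] polarisation is not needed, since $A_R=\sum e_qa_qq^+$ and its flavour sum already fix the $a_q$. Once the $q^+$ are known, a flat direction in the $(a_s,a_c)$ plane requires both $a_s=2a_c$ and $s^+\equiv c^+$. There is thus none if $s^+\neq c^+$, and a shallow one is expected near $a_s=2a_c$ when the two PDFs are similar.

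The published numbers are consistent with this. The pre-fit $\chi^2$ values of points 18, 38, 39, 41 and 42 in Table III of Ref. [2] give the Hessian entries $H_{ss}=0.217$, $H_{cc}=0.767$ and $H_{sc}=-0.361$. The softer eigenvector has $a_s/a_c\simeq2.0$.

Unpolarised beams and general chiralities give a different answer. Let $G^q_{hj}=-e_q+z_hz_j^q$ and $\eta_L=-\eta_R=1$.

**Theorem 3.** *Take unpolarised proton data, generic PDFs and the linear theory at LO or NLO. Then $a$ is absorbed if and only if*

$$
\sum_{h,j}a^q_{hj}=\sum_{h,j}G^q_{hj}a^q_{hj}=0\ \ \text{for each }q,\qquad \sum_{q,h,j}\eta_h\eta_jG^q_{hj}a^q_{hj}\,q^-=0.\tag{7}
$$

*The absorbing shift $\delta f=f'-f$ can be taken to be*

$$
(\delta u^-,\delta d^-)=\frac{v^2}{\Lambda^2}\,(3-4s_W^2,\;8s_W^2-3)\,X,\qquad X=\sum_{q,h,j}\eta_h\eta_jz_hz^q_ja^q_{hj}\,q^-,\tag{8}
$$

*with $v=2s_Wc_WM_Z/e$ and all other $q^\pm$ and $g$ unchanged.*

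Consider first-generation couplings, with $u^-$ and $d^-$ linearly independent, and impose the $SU(2)_L$ relation $a^u_{RL}=a^d_{RL}$. Exactly one direction then solves Eq. (7). With $t=s_W^2/c_W^2$, it is

$$
\begin{aligned}
(a_{LL},a_{RR},a_{LR},a_{RL})^u&=\xi\Big(\tfrac{8t}{6-14t},\,-\tfrac{3+t}{6-14t},\,-\tfrac12,\,1\Big),\\
(a_{LL},a_{RR},a_{LR},a_{RL})^d&=\xi\Big(\tfrac{8t}{3-5t},\,\tfrac{2t-6}{3-5t},\,1,\,1\Big),
\end{aligned}\tag{9}
$$

and $X=-\frac23\xi\,(u^--2d^-)$.

At fixed PDFs this direction is visible. It changes $xF_3$ by $M_Z^2\kappa\,xX/(2e^2\Lambda^2)$, which grows as $Q^2$ below the $Z$ mass. Yet Eq. (8) reproduces it at every $x$, $Q^2$ and beam energy. Since $\int(u^--2d^-)\,dx=0$, the shift also respects the number and momentum sum rules, although it keeps the antiquarks positive only where they exceed the shift. Polarisation lifts the degeneracy, and so does the NNLO valence splitting function. The contrast between powers and logarithms is therefore not by itself enough to exclude absorption.

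| Data | Theory | Result |
|---|---|---|
| Unpolarised proton | quadratic | no absorption |
| Polarised proton | linear | no absorption |
| Unpolarised proton, through NLO | linear | absorption exactly on Eq. (7) |
| Polarised proton, neutron, $c$ and $b$ tags | either | unique coefficients |

*Table I. Exact absorption for the operators in Eq. (1). The last three rows assume generic PDFs.*

We now turn to finitely many scales and finite precision. Suppose that $F_2^h=\sum_qc^q_{h+}F_2^q$ is measured for both helicities. Define $\hat F=\alpha_LF_2^L+\alpha_RF_2^R$, with weights that solve $\sum_h\alpha_hc^{q,\rm SM}_{h+}=e_q^2$ for $q=u,d$. Numerically,

$$
(\alpha_L,\alpha_R)=\frac{(0.82-0.95\kappa,\;0.96+1.31\kappa)}{1.78+0.36\kappa-0.35\kappa^2}.\tag{10}
$$

These weights are of order one throughout. In the SM, $\hat F$ is the photon-exchange structure function for any PDFs. Let $S=\hat F[f,a]-\hat F[f,0]$ be the signal, and let $\Delta=\hat F[f,a]-\hat F[f',0]$ be the residual after an SM refit. A subscript $i$ denotes the scale $Q_i^2$, and $\|F\|=\int_{x_0}^1|F|\,dx$.

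**Theorem 4.**

*(a) At any order, $\hat F$ at three generic scales and any fourth scale obeys a linear relation with known kernels that holds in the SM for all PDFs. If $S\not\equiv0$, the relation fails for all but a discrete set of values of the fourth scale.*

*(b) At LO, choose four scales with $\alpha_s(Q_i^2)/\alpha_s(Q_{i+1}^2)=R>1$. Let $m_1,m_2,m_3$ be the elementary symmetric polynomials of $1$, $R^{-32/69}$ and $R^{-62/69}$. There are known weights $0\le W_j(x)\le m_j$ such that, in the SM and for all PDFs,*

$$
\mathcal N\equiv\int_{x_0}^1dx\,\big[\hat F_3-W_1\hat F_2+W_2\hat F_1-W_3\hat F_0\big]=0.\tag{11}
$$

*For every $f$, $f'$ and $a$, the absorbed part $S-\Delta$ satisfies*

$$
\|S_3-\Delta_3\|\le\sum_{j=1}^3m_j\,\|S_{3-j}-\Delta_{3-j}\|.\tag{12}
$$

*None of the constants $m_j$ can be lowered uniformly in $x_0$.*

For example, take $R=1.2$ and $\alpha_s(M_Z)=0.118$. The scales can be $Q^2\simeq50,\ 290,\ 2400$ and $3\times10^4\ {\rm GeV}^2$, and $(m_1,m_2,m_3)=(2.77,2.55,0.78)$. A refit that moves $\hat F$ by at most $\epsilon$ at the three lower scales can then absorb at most $6.1\,\epsilon$ at the highest, however flexible its parametrisation.

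For the operators of Ref. [2], at linear order and with $\Lambda=1$ TeV, the signal is $0.43\sum e_qa_q\,xq^+$ at the highest scale. The prefactor is only $0.019$ at the next scale, so the lower scales barely dilute the test. By the Cauchy–Schwarz inequality, every LO SM fit to these measurements has $\chi^2\ge\mathcal N^2/{\rm Var}\,\mathcal N$.

Several earlier studies are close to ours. The idea of separating powers from logarithms is that of Ref. [2], and Theorems 1–3 establish when it works. Flat directions at fixed PDFs, and their removal by polarised beams, were studied in Ref. [8]. Equation (9) differs from these because it is flat only when the PDFs move. Eliminating PDFs from the evolution equations is the idea behind the physical basis [9,10], of which Theorem 4 uses a finite-step form. Reference [11] poses PDF extraction as an inverse problem and leaves its uniqueness open, even in the SM. The semiparametric estimator of Ref. [12] presupposes that part of the signal cannot be mimicked by the PDFs, which is the property examined here. We know of no earlier classification of the exact degeneracies, nor of a bound like Eq. (12).

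In summary, the numerical finding of Ref. [2] for four operators becomes a theorem for twenty operators and arbitrary PDFs, with explicit exceptions. We have not refitted any data and give no new confidence intervals, for which the LHC analyses [5,13] remain the reference. Our results do not cover Drell–Yan data on their own, quark masses, higher twists or electroweak loops, and the explicit constants in Theorem 4 are LO.

## Appendix: Separating powers from logarithms and proofs of the theorems

Let $L=\ln Q^2$ and $\rho=\ln(1/x)$. The Mellin convolution $\otimes$ is the ordinary convolution of distributions supported on $\rho\ge0$. Values at $x>x_0$ never depend on smaller $x$, so we may cut off the inputs to have compact support in $\rho$. Equalities are meant as distributions on $x>x_0$, including the endpoint $x=1$.

In terms of the input PDFs,

$$
\begin{aligned}
F_2^q/x&=K_T\otimes(q^+-\Sigma/5)+(K_\Sigma\otimes\Sigma+K_g\otimes g)/5,\\
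F_3^q&=K_-\otimes(q^--V/5)+K_V\otimes V/5,
\end{aligned}\tag{13}
$$

and $F_L^q$ has the same form as $F_2^q$ with other kernels. Each kernel is a coefficient function times an evolution operator.

Let $\mathcal S=\{|\arg\zeta|\le3\pi/4\}$. We use the following properties of perturbative QCD. The coupling flows to zero at large $L$. For Mellin moments $N\in2+\mathcal S$, the anomalous dimensions are analytic and $O(\ln|N|)$, and the coefficient functions are analytic and polynomially bounded. These hold for the $\overline{\rm MS}$ expressions in terms of harmonic sums [14].

**Lemma 1.** *Let $\phi$ be analytic on $\mathcal S$ with $|\phi|\le Ce^{\sqrt{|\zeta|}}$. If, for some $c>0$, also $|\phi|\le Ce^{\sqrt{|\zeta|}-c\,{\rm Re}\,\zeta}$ for ${\rm Re}\,\zeta\ge0$, then $\phi=0$.*

*Proof.* Since $3\cos(3\pi/8)>1$, the function $\psi=\phi\,e^{c\zeta-3\sqrt\zeta}$ is bounded on $\mathcal S$. On the boundary rays it is $O(e^{-c|\zeta|/\sqrt2})$. The map $\zeta\mapsto\zeta^{2/3}$ takes $\mathcal S$ to a half-plane, and at the boundary point $i\nu$ we have $\ln|\psi|\le C-c|\nu|^{3/2}/\sqrt2$. A nonzero bounded analytic function on a half-plane satisfies $\int\ln|\psi|\,d\nu/(1+\nu^2)>-\infty$ [15]. Hence $\psi=0$. ∎

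**Lemma 2.** *Let each $\Phi_k$ be a finite sum of terms $x^mK(L)\otimes\varphi$, with $K$ one of the kernels above and $\varphi$ independent of $L$. If $\sum_{k=0}^ne^{kL}\Phi_k=0$ for $x>x_0$ and $L$ in an interval, then every $\Phi_k$ vanishes there.*

*Proof.* Integrate against a test function supported in $x>x_0$ whose Mellin transform decays as $e^{-\sqrt{|{\rm Im}N|}}$ on vertical lines. Such Gevrey functions are dense among test functions. Call the results $\phi_k(L)$.

The inverse coupling $b=1/\alpha_s$ obeys $db/dL=b_0+O(1/b)$, with $b_0>0$. Choose $L_1$ such that $b_1=b(L_1)$ is large, and put $L=L_1+\zeta$. For $\zeta\in\mathcal S$,

$$
|b_1+b_0\zeta|\ge(b_1+b_0|\zeta|)\cos(3\pi/8).
$$

As long as $|b|\ge b_1/4$, the correction accumulated along a ray is $O(|\zeta|/b_1)$. By continuity, $|b|\ge(b_1+b_0|\zeta|)/4$ on the whole sector. Thus $\alpha_s$ is analytic there, and $\int|\alpha_s\,dL|\le C\ln(2+|\zeta|)$ along rays.

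On ${\rm Re}\,N=2$, Grönwall's inequality now bounds each kernel by $C(2+|N|)^p$, with $p=O(\ln(2+|\zeta|))$. The Mellin transform of $\varphi$ is polynomially bounded on this line. The Mellin integral therefore shows that $\phi_k$ is analytic in the sector, with

$$
|\phi_k|\le e^{O(p\ln p)}\le Ce^{\sqrt{|\zeta|}}.
$$

It is also analytic along the real axis between the data interval and $L_1$, so $\sum e^{kL}\phi_k=0$ extends to the sector. Solving for $\phi_n$ gives an extra factor $e^{-{\rm Re}\,\zeta}$ for ${\rm Re}\,\zeta\ge0$. Lemma 1 gives $\phi_n=0$, and we repeat for $n-1,\dots,0$. ∎

**Lemma 3.** *If $K_T\otimes\varphi_1+K_\Sigma\otimes\varphi_2+K_g\otimes\varphi_3=0$ for $x>x_0$ and $L$ in an interval, then every $\varphi_i$ vanishes on $x>x_0$. The same holds for the pair $K_-,K_V$ from NNLO onwards, and for the single kernel $K_-=K_V$ at lower orders.*

*Proof.* At $N=2$ the evolution equations, written in the variable $\alpha_s$, have a regular singular point at zero. The exponents are $32/69$ for the non-singlet, and $0$ and $62/69$ for the singlet. The singlet eigenvectors are $(15,16)$ and $(1,-1)$, both with nonzero quark component. The three Frobenius solutions therefore give moments of $F_2$ with three distinct leading powers of $\alpha_s$. Hence the three kernels at $N=2$ are linearly independent analytic functions of $L$.

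Their determinant $D(N)$ at three generic scales is thus not identically zero. It is analytic and polynomially bounded on $2+\mathcal S$. If the distribution $D$ vanished near $\rho=0$, then $D(N)$ would decay exponentially in ${\rm Re}\,N$, contradicting Lemma 1. So its support starts at $\rho=0$.

Cramer's rule gives $D\otimes\varphi_i=0$ on $x>x_0$. The Titchmarsh–Lions theorem [16] states that the lower endpoints of supports add under convolution. Hence $\varphi_i=0$ on $x>x_0$.

From NNLO onwards, $\partial_L\ln(K_V/K_-)=\alpha_s^3\gamma^s(N)+O(\alpha_s^4)$ with $\gamma^s\not\equiv0$ [14]. The same argument then applies with a $2\times2$ determinant. At lower orders take $D=K_-$. ∎

**Proof of Theorem 1.** Sufficiency follows from Eq. (13). For necessity, subtract the two predictions and multiply by $(w+M_Z^2)^2$. Expand the coupling factors in $w$, and write the differences of the full structure functions $F_2$, $F_L$ and $xF_3$ as $\sum_kw^k\Phi_{i,k}$, with $i=2,L,3$.

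Insert $y=w/(xs)$ in Eq. (3). By Lemma 2, each power of $w$ vanishes separately:

$$
2\Phi_{2,k}\pm\frac{2}{xs}\Phi_{3,k-1}=\frac{2}{xs}\Phi_{2,k-1}-\frac{\Phi_{2,k-2}-\Phi_{L,k-2}\mp\Phi_{3,k-2}}{x^2s^2}.\tag{14}
$$

We use induction on $k$, with terms of negative index equal to zero. If the right side vanishes, the two beam settings provide two values of $\pm1/s$, so $\Phi_{2,k}=\Phi_{3,k-1}=0$. By Lemma 3, the three PDF combinations in $\Phi_{2,k}$ vanish. The same combinations enter $\Phi_{L,k}$, so it vanishes too, which completes the induction.

Summing over $k$, the singlet and gluon combinations give Eq. (5). The non-singlet combination then gives the $+$ equation in (4). Lemma 3 applied to $\Phi_{3,k}$ gives the $-$ equation and, from NNLO onwards, the condition on $V$. ∎

The proof applies unchanged to a neutron target, and to tagged data, for which the sum in Eq. (3) has a single term.

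**The distributions $q^-$ in Theorem 2(iii).** We already know that $a=a'$, so $\sum c^q_{L-}(w)\,\delta q^-=0$ for each measurement. Use $w\kappa=w-M_Z^2\kappa$ to expand in the independent functions $\kappa,\kappa^2,w,w^2$.

The $\kappa^2$ coefficient does not depend on $a$. Its ratio between up-type and down-type quarks is $r=(3-8s_W^2)/(3-4s_W^2)=0.56$. Tagged data give $\delta c^-=\delta b^-=0$. Proton and neutron data give

$$
r\,\delta u^-+\delta d^-+\delta s^-=r\,\delta d^-+\delta u^-+\delta s^-=0.
$$

Hence $\delta d^-=\delta u^-$ and $\delta s^-=-(1+r)\delta u^-$.

The $\kappa$ coefficient for the proton is then a nonzero constant times $[(2-r)/3+E]\,\delta u^-$, where

$$
|E|\le(3+r)\max|a|\,M_Z^2/(e^2\Lambda^2).
$$

In the stated range $|E|<0.33$, while $(2-r)/3=0.48$. So every $\delta q^-$ vanishes. ∎

**Proof of Theorem 3.** The $+$ equations are equivalent to the equality of $g$, $u^++c^+$ and $d^++s^++b^+$ between the two hypotheses, together with the vanishing of $A_L+A_R$, $z_LB_L+z_RB_R$ and their flavour sums. For generic PDFs, the latter requirements are the first two conditions in Eq. (7).

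The unpolarised coefficient of $xF_3^q$ is

$$
c_-^q=\frac{|e_q|\,\kappa}{8s_W^2c_W^2}+C_q\kappa^2-\frac{1}{2e^2\Lambda^2}\sum_{h,j}\eta_h\eta_j\big(wG^q_{hj}-M_Z^2\kappa\,z_hz^q_j\big)a^q_{hj},\tag{15}
$$

with $C_u/C_d=r$. The $w$ term has no SM counterpart, which gives the last condition in Eq. (7). Let $\delta U$ and $\delta D$ be the total up-type and down-type shifts of $q^-$. The $\kappa^2$ and $\kappa$ terms require

$$
r\,\delta U+\delta D=0,\qquad 2\,\delta U+\delta D=3v^2X/\Lambda^2 .
$$

Equation (8) is the unique solution for $\delta U$ and $\delta D$. ∎

For first-generation couplings, Eq. (7) reduces for each flavour to

$$
\sum_{h,j}a_{hj}=0,\qquad G_{LL}a_{LL}+G_{RR}a_{RR}=0,\qquad G_{LR}a_{LR}+G_{RL}a_{RL}=0.
$$

In the order $LL,RR,LR,RL$, the values of $12c_W^2G$ are $(-1-3/t,-8,-4,-2)$ for $u$ and $(3/t-1,4,2,-2)$ for $d$. Solving with $a^u_{RL}=a^d_{RL}=\xi$ gives Eq. (9).

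At NNLO, the $\kappa^2$ term of the condition on $V$ requires $\delta U+\delta D=0$. But Eq. (8) gives $\delta U+\delta D=4s_W^2v^2X/\Lambda^2$, so this direction is lifted.

**Proof of Theorem 4.** (a) By Eq. (13), the SM value of $\hat F/x$ is a combination of $K_T$, $K_\Sigma$ and $K_g$ acting on three fixed inputs. Form the $4\times4$ convolution determinant whose rows are $(K_T,K_\Sigma,K_g,\hat F/x)$ at the four scales. It vanishes in the SM, and this is the required relation.

For $a\neq0$, regard the determinant as a function of the fourth scale. It equals $D\otimes(S/x)$ plus terms $K(L)\otimes\varphi$ with fixed $\varphi$, where $D$ is the determinant in Lemma 3. The coupling factors in $S$ are rational in $w$ and vanish at $w=0$.

Suppose the determinant vanishes on an interval. After clearing denominators, Lemma 2 lets us vary $w$ independently of $L$. Setting $w=0$ shows that the terms $K\otimes\varphi$ sum to zero. Thus $D\otimes(S/x)=0$, and $S=0$ as in Lemma 3. If $S\not\equiv0$, some smeared value of the determinant is therefore a nonzero analytic function of the fourth scale, and its zeros are discrete.

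(b) At LO, each step between scales applies the same operators. These are $E_T=e^{\tau P_{qq}}$ for the non-singlet and the matrix $E=e^{\tau P}$ for the singlet, with $\tau=\frac6{23}\ln R$. Convolutions commute, so the Cayley–Hamilton theorem gives, for the SM values of $\mathcal F=\hat F/x$,

$$
\mathcal F_3=k_1\otimes\mathcal F_2-k_2\otimes\mathcal F_1+k_3\otimes\mathcal F_0,\tag{16}
$$

$$
k_1=E_T+{\rm tr}\,E,\qquad k_2=E_T\otimes{\rm tr}\,E+\det E,\qquad k_3=E_T\otimes\det E .
$$

The LO splitting functions are non-negative for $z<1$. Hence $E_T$ and the entries of $E$ are positive measures. So is $\det E=e^{\tau(P_{qq}+P_{gg})}$, and therefore so is each $k_j$.

At $N=2$ the non-singlet eigenvalue of $P$ is $-16/9$, and the singlet eigenvalues are $0$ and $-31/9$. It follows that $\int_0^1zk_j(z)\,dz=m_j$.

Multiplying Eq. (16) by $x$ and integrating gives Eq. (11), with

$$
W_j(x)=\int_{x_0/x}^1z\,k_j(z)\,dz\in[0,m_j].
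$$

The difference $S-\Delta=\hat F[f'-f,0]$ also obeys Eq. (16). Taking absolute values before integrating gives Eq. (12).

For sharpness, take $f'-f$ to be a fixed flavour vector times $x^{-2}\chi(\rho/\ell)/\ell$, where $\chi\geq0$ is a bump function. Let $x_0\to0$ and then $\ell\to\infty$. By continuity of translations in $L^1$, each kernel acts in this limit as multiplication by its $N=2$ moment. The three eigenvalues are distinct, so the flavour vector can be chosen to give arbitrary moments at the three lower scales. Choosing only one of these moments to be nonzero saturates the corresponding term of Eq. (12). ∎
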